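\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Qk{\mathbb{Q}_\kappa}
\newcommand\cat{{}^{\frown}}
\newcommand\rest{{\upharpoonright}}
\newcommand\dn{{\downarrow}}
\newcommand\cone{\operatorname{Cone}}
\newcommand\id{\mathrm{id}}
\newcommand\lf{\operatorname{leaf}}
\newcommand\spl{\operatorname{split}}
\newcommand\sq[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the partition theorem\\ for a large dense linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Qk$ be the $\kappa$-dense linear order of size $\kappa$, where
$\kappa$ is measurable after sufficiently many Cohen subsets are added
to it. D\v{z}amonja, Larson and Mitchell found the least number $t_m^+$
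such that every coloring of $[\Qk]^m$ with fewer than $\kappa$ colors
takes at most $t_m^+$ values on some copy of $\Qk$. We give a short,
self-contained proof of their theorem under the original hypothesis,
including the description of $t_m^+$ and the canonical partition.
The upper bound comes from one forcing lemma and a count in which the
orderings of the levels never have to be preserved. The lower bound
uses neither forcing nor a partition theorem, and it holds at every
inaccessible cardinal.
\end{abstract}

\section{Introduction}\label{sec.intro}

Let $\kappa$ be a regular uncountable cardinal and let
$T={}^{\kappa>}2$, ordered by $\subseteq$. We write $\lg(s)$ for the
length of a node, $s\wedge t$ for the longest common initial segment of
two nodes, and $\cone(s)$ for the set of extensions of $s$. Put
$s<_Q t$ if $s\cat\sq{\frac12}$ precedes $t\cat\sq{\frac12}$
lexicographically. In this linear order every cone is convex, and $s$
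lies between $\cone(s\cat\sq0)$ and $\cone(s\cat\sq1)$.

A linear order is \emph{$\kappa$-dense} if, whenever $A<B$ are possibly
empty subsets of size less than $\kappa$, some point lies strictly
between them. The order $\Qk=(T,<_Q)$ is $\kappa$-dense. When
$\kappa^{<\kappa}=\kappa$, the usual back-and-forth argument shows that
its $\kappa$-dense subsets are exactly its isomorphic copies.
The relation $\Qk\to(\Qk)^m_{<\kappa,\,r}$ says that every coloring of
the $m$-element subsets of $\Qk$ with fewer than $\kappa$ colors takes
at most $r$ values on some copy.

For the rationals and finitely many colors, Laver proved that a finite
$r$ exists, and Devlin \cite{De} showed that the least one is the $m$th
tangent number. The standard proof uses Milliken's theorem \cite{Mi},
and through it the Halpern--L\"auchli theorem. Shelah \cite{Sh} carried
Harrington's forcing proof of the latter (see \cite{TF}) to large
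cardinals, where well-orderings of the levels of $T$ must be taken into
account. Building on this, D\v{z}amonja, Larson and Mitchell proved the
following.

\begin{theorem}[\cite{DLM}]\label{thm.main}
For each $m\ge1$ there is $t_m^+<\omega$ with the following property.
Suppose that
\begin{equation}\tag{H}
\begin{gathered}
\lambda\to(\kappa)^{2m}_{2^\kappa},\text{ and}\\
\kappa\text{ is measurable after adding $\lambda$ Cohen subsets of }\kappa.
\end{gathered}
\end{equation}
Then $\Qk\to(\Qk)^m_{<\kappa,\,t_m^+}$ and
$\Qk\nrightarrow(\Qk)^m_{<\kappa,\,t_m^+-1}$.
\end{theorem}

We prove the positive relation in Theorem~\ref{thm.upper} and the
negative one in Theorem~\ref{thm.lower}. We also recover the canonical
partition of \cite{DLM} (Theorem~\ref{thm.canon}) and the description
of $t_m^+$ as the number of sparse vip $m$-types.

The only earlier proof we know is the one in \cite{DLM}. The later
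papers \cite{DH,DS,Zh} prove Halpern--L\"auchli theorems for products
of trees, and \cite{Zh} derives a polarized relation for $\Qk$.
The upper bound in \cite{DLM} has five stages: a $\Delta$-system lemma,
end homogeneity, an argument making embeddings preserve the level
orders on a cone, a Milliken theorem for ordered antichains, and a
transfinite diagonalization. The lower bound develops almost perfect
subtrees, semi-strong embeddings and small level orders, and then
applies the Milliken theorem again.

We keep versions of the first two stages, with shorter proofs, and
replace the rest by two arguments.
\begin{enumerate}
\item A type consists of a shape and of \emph{independent} choices of an
order at each level. We can therefore remove the levels one at a time,
paying for each the number of its possible orders. It does not matter
that our embeddings disturb the orders.
\item Inside any copy of $\Qk$, the level orders can be made to
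interleave the extensions of suitable nodes. This follows by taking the
least of countably many ordinals (Lemma~\ref{lem.stable}). Any type is
then realized in $2m-1$ steps.
\end{enumerate}

Several ideas are borrowed. The vip orders come from \cite{DLM}, whose
lower bound also exploits well-foundedness. Working downward through
the levels is the usual route to Milliken's theorem. Our levels, each
with one distinguished node, are those of the coding tree of $1$-types
of Coulson, Dobrinen and Patel \cite{CDP}. The forcing method is that
of Harrington and Shelah. In place of Shelah's $\Delta$-system lemma we
prove a simultaneous form of the canonical Ramsey theorem of Erd\H{o}s
and Rado \cite{ER}; see \cite{Ba,LH} for related results.

Section~\ref{sec.types} defines the types and states the End
Homogeneity Theorem, and Section~\ref{sec.upper} derives the upper
bound. Sections~\ref{sec.stable} and~\ref{sec.lower} give the lower
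bound. Section~\ref{sec.count} matches our types with those of
\cite{DLM}. The End Homogeneity Theorem is proved in
Section~\ref{sec.proof}, and Section~\ref{sec.remarks} has some
remarks. We assume only textbook set theory, as in \cite{Ku}.

From now on $\kappa$ is inaccessible. This follows from (H), since
inaccessibility passes down to the ground model. We close the
introduction with two familiar facts.

\begin{lemma}\label{lem.dense}
$\Qk$ is $\kappa$-dense, and some antichain $D\subseteq T$ is a copy of
$\Qk$.
\end{lemma}

\begin{proof}
Let $A<_QB$ have size less than $\kappa$. Build a node $c$, longer than
all their members, by letting $c(\xi)=1$ just when $c\rest\xi\le_Qa$ for
some $a\in A$. Let $y\in A\cup B$ and $y\wedge c=c\rest\xi$. If
$c(\xi)=1$, then $y\le_Qc\rest\xi<_Qc$ and $y\in A$. If $c(\xi)=0$, then
$c<_Qc\rest\xi\le_Qy$ and $y\in B$. So $A<_Qc<_QB$.

To obtain $D$, replace the entries $0,\frac12,1$ of each sequence
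$s\cat\sq{\frac12}$ by $00,01,11$ respectively.
\end{proof}

\section{Types and uniformization}\label{sec.types}

Enumerate $T$ as $\sq{q_\alpha:\alpha<\kappa}$, with shorter nodes
first. The words \emph{earlier} and \emph{later} refer to this
enumeration.

\begin{definition}
The \emph{level} $L_\alpha$ is the set of $\subseteq$-minimal members of
$\{q_\gamma:\gamma\ge\alpha\}$. If $y$ is not earlier than $q_\alpha$,
then $y\dn\alpha$ is the unique initial segment of $y$ in $L_\alpha$.
The well-order $\prec_\alpha$ of $L_\alpha$ puts $q_\alpha$ first and
sorts the other nodes $s$ by increasing $\lg(s\wedge q_\alpha)$, with
ties broken by the enumeration. A \emph{front} in $L_\alpha$ is a finite
$\prec_\alpha$-increasing sequence beginning with $q_\alpha$.
\end{definition}

The nodes of $L_\alpha$ have length at most $\lg(q_\alpha)+1$, so
$|L_\alpha|<\kappa$. We have $L_0=\{\emptyset\}$, and $L_{\alpha+1}$
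arises from $L_\alpha$ by replacing $q_\alpha$ with its two immediate
successors. Operations on nodes are applied to sequences term by term.

\begin{definition}
An \emph{$m$-shape} is a rooted tree $S$ on $\{0,\dots,2m-2\}$ in which
each vertex either is a leaf or has a left and a right child, both
larger than itself. A vertex counts as its own ancestor, and $i\wedge j$
is the last common ancestor of $i$ and $j$. Let $N_k$ be the set of
vertices $j\ge k$ whose proper ancestors are all less than $k$.

For $k\le 2m-2$, a \emph{vip order} on $N_k$ is a linear order in which
$k$ comes first, and $j$ precedes $l$ whenever $j,l\ne k$ and
$j\wedge k<l\wedge k$. Let $v_k(S)$ be the number of these orders.
An \emph{$m$-type} is an $m$-shape together with a vip order $o_k$ on
$N_k$ for each $k\le 2m-2$. The number of $m$-types is
\begin{equation}\label{eq.count}
t_m^+=\sum_S\ \prod_{k\le2m-2}v_k(S).
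\end{equation}
\end{definition}

Thus $N_0=\{0\}$, and $N_{k+1}$ arises from $N_k$ by deleting $k$ and
adding its children, if any. Each $N_k$ is an antichain of $S$, so
$|N_k|\le m$.

Let $x\subseteq T$ be an $m$-element antichain. Its closure under meets
has $2m-1$ nodes, which we always write as $d_k=q_{\alpha_k}$ with
$\alpha_0<\dots<\alpha_{2m-2}$. Under $\subseteq$, with left and right
given by $<_Q$, they form a binary tree. The corresponding tree on the
subscripts is the \emph{shape of $x$}. For distinct $j,l\in N_k$, the
meet $d_{j\wedge l}$ of $d_j$ and $d_l$ is earlier than $d_k$. So
$d_j\dn\alpha_k$ and $d_l\dn\alpha_k$ are distinct and have that same
meet. Comparing these nodes by $\prec_{\alpha_k}$ therefore gives a vip
order $o_k(x)$ on $N_k$. The shape and these orders form the
\emph{type of $x$}.

\begin{definition}
An \emph{embedding} is a map $e:T\to T$ which preserves the relation
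``earlier'' and satisfies $e(s)\cat\sq\delta\subseteq e(t)$ whenever
$s\cat\sq\delta\subseteq t$.
A function $g$ on $T^n$ is \emph{local} if $g(y_0,\dots,y_{n-1})$ is
unchanged when each $y_i$ is replaced by $y_i\rest(\lg(y_0)+1)$.
\end{definition}

Embeddings are closed under composition, and they preserve $<_Q$,
meets, antichains and shapes. They need not preserve types.
The next theorem is a version of Shelah's end homogeneity lemma
\cite{Sh}. Its proof is our only use of forcing.

\begin{theorem}[End Homogeneity]\label{thm.end}
Assume {\rm(H)}. Let $1\le n\le m$ and $\sigma<\kappa$, and for each
finite $a\subseteq T$ let $g_a:T^n\to\sigma$ be local. Then there is an
embedding $e$ such that
\[
g_{e[a]}(e(s))\text{ depends only on $\beta$, $a$ and $s\dn\beta$}
\]
whenever $\beta\le\alpha<\kappa$, the set
$a\subseteq\{q_\gamma:\gamma<\beta\}$ is finite, $s$ is a front of
length $n$ in $L_\alpha$, and the terms of $s\dn\beta$ are distinct.
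\end{theorem}

\section{The upper bound}\label{sec.upper}

Assume (H). In the next two lemmas we fix an $m$-shape $S$, and a
\emph{coloring} is a function with fewer than $\kappa$ values on the
antichains of shape $S$. For such an antichain $x$, put $\beta_0=0$ and
$\beta_{k+1}=\alpha_k+1$. For $k\le2m-1$, the \emph{$k$-stem} of $x$ is
\[
\bigl(\sq{d_i:i<k},\ \sq{d_j\dn\beta_k:j\in N_k}\bigr).
\]
The $0$-stem is the same for all $x$, and the $(2m-1)$-stem determines
$x$.

\begin{lemma}\label{lem.step}
If a coloring $c$ depends only on the $(k+1)$-stem, then there is an
embedding $e$ such that $c(e[x])$ depends only on the $k$-stem of $x$
and on $o_k(x)$.
\end{lemma}

\begin{proof}
The sets $a(x)=\{d_i:i<k\}$ and $Y(x)=\{d_j\dn\alpha_k:j\in N_k\}$
determine the $(k+1)$-stem. Indeed, the left-to-right order of $S$
matches $N_k$ with $Y(x)$, and passing to level $\alpha_k+1$ only
replaces $d_k$ by its successors. So $c(x)=C(a(x),Y(x))$ for some
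function $C$, to which we give a fixed default value at all other
arguments. Let $n=|N_k|$. For $y\in T^n$ with $y_0=q_\alpha$, put
\[
g_a(y)=C(a,\{y_i\dn\alpha:i<n\}),
\]
using the default value if some $y_i$ is earlier than $y_0$. These
functions are local, because every node of length $\lg(y_0)+1$ is later
than $y_0$. Take $e$ from Theorem~\ref{thm.end}.

Given $x$, let $s$ be the front which lists $Y(x)$, and let
$e(d_k)=q_{\alpha'}$. For $j\in N_k$, the node $e(d_j\dn\alpha_k)$ is an
initial segment of $e(d_j)$ and is not earlier than $q_{\alpha'}$. The
two nodes therefore extend the same member of $L_{\alpha'}$. Hence
\[
c(e[x])=g_{e[a(x)]}(e(s)).
\]
The sequence $s\dn\beta_k$ lists the nodes $d_j\dn\beta_k$, $j\in N_k$,
in the order $o_k(x)$. These nodes are distinct, since the meets of
distinct $d_j$, $j\in N_k$, lie in $a(x)$. Theorem~\ref{thm.end} with
$\beta=\beta_k$ now gives the conclusion.
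\end{proof}

\begin{lemma}\label{lem.count}
If a coloring $c$ depends only on the $k$-stem, then there is an
embedding $e$ such that $c(e[x])$ takes at most $\prod_{i<k}v_i(S)$
values.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the coloring is constant. Suppose $c$
depends only on the $(k+1)$-stem, and take $e$ from
Lemma~\ref{lem.step}. Then
\[
c(e[x])=c'(x)\bigl(o_k(x)\bigr),
\]
where $c'(x)$ is a function from the vip orders on $N_k$ to the colors
and depends only on the $k$-stem of $x$. There are fewer than $\kappa$
such functions, so $c'$ is a coloring. By induction there is an
embedding $e'$ for which $c'(e'[x])$ takes at most $\prod_{i<k}v_i(S)$
values. Each of these values is a function with a domain of size
$v_k(S)$. So $e\circ e'$ is as required.
\end{proof}

\begin{theorem}\label{thm.upper}
If {\rm(H)} holds, then $\Qk\to(\Qk)^m_{<\kappa,\,t_m^+}$.
\end{theorem}

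\begin{proof}
Let $c$ color $[T]^m$ with fewer than $\kappa$ colors. Apply
Lemma~\ref{lem.count} with $k=2m-1$ to each shape in turn, each time to
the coloring pulled back along the embeddings already chosen. By
\eqref{eq.count}, the composite $e$ is such that $c(e[x])$ takes at most
$t_m^+$ values on antichains $x$. The required copy is $e[D]$, with $D$
as in Lemma~\ref{lem.dense}.
\end{proof}

\section{Stable sets of nodes}\label{sec.stable}

Here we assume only that $\kappa$ is inaccessible. Fix a $\kappa$-dense
antichain $A\subseteq T$. A node is \emph{big} if it has at least two
extensions in $A$. A node $d$ \emph{splits} if both $d\cat\sq0$ and
$d\cat\sq1$ are big.

\begin{lemma}\label{lem.big}\
\begin{enumerate}
\item[(a)] A big node earlier than $q_\alpha$ has a big extension in
$L_\alpha$.
\item[(b)] Every big node has an extension which splits.
\item[(c)] One can assign to each big $s$ a big $s^+\supseteq s$ so that
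$\bigcup_{l<\omega}w_l$ is big whenever the $w_l$ are big and
$w_l^+\subseteq w_{l+1}$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a<_Qb$ be members of $A$ extending $s$. There are $\kappa$ points of
$A$ between them, and all extend $s$ by convexity. For any $\alpha$, two
of these points extend the same $t\in L_\alpha$, which is then big. If
$s$ is earlier than $q_\alpha$, then $s\subseteq t$. This proves (a).

If $a$ and $b$ are also earlier than $q_\alpha$, they lie outside the
convex set $\cone(t)$, so $a<_Q\cone(t)<_Qb$. Doing this in two disjoint
intervals gives two incomparable big extensions of $s$. Their meet
splits, which proves (b).

For (c), fix such $a_s,b_s$ and $t=s^+$ for every big $s$. Given the
$w_l$, each $a_{w_l}$ is below each $b_{w_{l'}}$, since
$w_{\max(l,l')+1}$ separates them. As $\kappa$ is uncountable, two points
of $A$ lie above all the former and below all the latter. By convexity
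they extend every $w_l$.
\end{proof}

For $d=q_\alpha$ and $s\in T$, let
\[
\rho_d(s)=\sup\{\operatorname{rk}_\alpha(t)+1:
t\in L_\alpha\text{ is big and }s\subseteq t\},
\]
where $\operatorname{rk}_\alpha(t)$ is the position of $t$ in
$\prec_\alpha$. For each big $z$ fix an extension $\lf(z)\in A$ and an
extension $\spl(z)$ which splits, and put
\[
\pi_z(s)=\bigl(\rho_{\lf(z)}(s),\rho_{\spl(z)}(s)\bigr).
\]
These pairs are well-ordered lexicographically, and $s\subseteq t$
implies $\pi_z(t)\le\pi_z(s)$.

\begin{definition}
Let $K$ and $X$ be sets of big nodes. A big node $z$ is \emph{$X$-flat on
$K$} if $\pi_z(t)=\pi_z(s)$ whenever $s\in K$, $t\in X$ and
$s\subseteq t$. The set $K$ is \emph{stable above} a big node $w$ if, for
every countable $X$, every big extension of $w$ has a big extension
which is $X$-flat on $K$.
\end{definition}

The empty set is stable above every big node. Stability persists when
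$w$ is replaced by a big extension. It also persists when a member of
$K$ is replaced by a big extension $s'$, as one sees by adding $s'$ to
$X$.

\begin{lemma}\label{lem.stable}
If $K$ is stable above $w$ and $s$ is big, then there are big nodes
$s'\supseteq s$ and $w'\supseteq w$ such that $K\cup\{s'\}$ is stable
above $w'$.
\end{lemma}

\begin{proof}
Suppose not. We build countable sets $X_0=\{s\}\subseteq X_1\subseteq\cdots$
of big nodes, and big nodes $w_0=w\subseteq w_1\subseteq\cdots$. At step
$l$ we treat some $s'\in X_l$ extending $s$. Since $K\cup\{s'\}$ is not
stable above $w_l^+$, there are a countable $X_{l+1}\supseteq X_l$ and a
big $w_{l+1}\supseteq w_l^+$ such that no big extension of $w_{l+1}$ is
$X_{l+1}$-flat on $K\cup\{s'\}$. By the usual bookkeeping, we arrange that
every member of $X=\bigcup_lX_l$ extending $s$ is treated at some step.

The node $\bigcup_lw_l$ is big, so it has a big extension $z$ which is
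$X$-flat on $K$. Among the members of $X$ extending $s$, choose $s'$ with
$\pi_z(s')$ least. By monotonicity $z$ is $X$-flat on $K\cup\{s'\}$. This
contradicts the step at which $s'$ was treated.
\end{proof}

\begin{lemma}\label{lem.two}
If $K$ is stable above $w$ and $d\supseteq w$ splits, then there are big
nodes $u_0\supseteq d\cat\sq0$ and $u_1\supseteq d\cat\sq1$ such that
$K\cup\{u_{1-\delta}\}$ is stable above $u_\delta$ for $\delta=0,1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.stable} gives big $u'_\delta\supseteq d\cat\sq\delta$ with
$K\cup\{u'_1\}$ stable above $u'_0$. A second application gives big
$u_\delta\supseteq u'_\delta$ with $K\cup\{u_0\}$ stable above $u_1$. The
first stability persists under these extensions.
\end{proof}

\section{The lower bound}\label{sec.lower}

\begin{theorem}\label{thm.lower}
If $\kappa$ is inaccessible, then every $\kappa$-dense antichain
$A\subseteq T$ has subsets of every $m$-type. Consequently
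$\Qk\nrightarrow(\Qk)^m_{<\omega,\,t_m^+-1}$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by coloring the $m$-element
subsets of the copy $D$ with their types.

Fix a type with shape $S$ and orders $o_k$. We choose $d_k=q_{\alpha_k}$
in step $k$, for $k\le2m-2$. When a vertex $j$ first appears in a set
$N_k$, it receives a fixed big node $s_j$ and a \emph{current} big node
$w_j=s_j$. The current node will only be extended, and $d_j$ will extend
it. Put
\[
K_j=\{s_l:l\text{ is the sibling of an ancestor of }j\}.
\]
We require that $K_j$ be stable above $s_j$, and that $s_j$ extend
$d_i\cat\sq0$ or $d_i\cat\sq1$ when $j$ is the left or the right child of
$i$, respectively. In particular the $w_j$, $j\in N_k$, are pairwise
incomparable. We begin with $s_0=\emptyset$ and $K_0=\emptyset$.

In step $k$, let $X=\{w_j:j\in N_k\}$. By Lemma~\ref{lem.big}(a) and
stability, there is a big $z\supseteq w_k$ which is $X$-flat on $K_k$ and
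is later than all nodes chosen so far. Let $d_k=\lf(z)$ if $k$ is a leaf
of $S$, and $d_k=\spl(z)$ otherwise.

Divide $N_k\setminus\{k\}$ into the blocks $B_i=\{j:j\wedge k=i\}$.
Consider a nonempty block $B_i$, and let $l$ be the child of $i$ which is
not an ancestor of $k$. Then $s_l\in K_k$, and $s_l\subseteq w_j$ for all
$j\in B_i$. By flatness, the ordinals $\rho_{d_k}(w_j)$, $j\in B_i$, are
equal. They are the strict suprema of the sets
\[
R_j=\{\operatorname{rk}_{\alpha_k}(t):
t\in L_{\alpha_k}\text{ is big and }w_j\subseteq t\}.
\]
These sets are pairwise disjoint, and are nonempty by
Lemma~\ref{lem.big}(a). If $|B_i|>1$, none of them has a largest element,
since that element would belong to them all. We can therefore extend the
$w_j$, $j\in B_i$, one after another to big nodes of $L_{\alpha_k}$ which
$\prec_{\alpha_k}$ orders as $o_k$ prescribes. Do this in every block.
Since $w_j\wedge d_k=d_i$ for $j\in B_i$, the order $\prec_{\alpha_k}$
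puts $d_k$ first and then the blocks by increasing $i$, just as $o_k$
does.

If $k$ is not a leaf, finish the step by applying Lemma~\ref{lem.two} to
$K_k$ and $d_k$. This supplies the nodes $s_j$ for the two children of
$k$.

At the end, $x=\{d_k:k\text{ is a leaf}\}$ is a subset of $A$ with meet
closure $\{d_0,\dots,d_{2m-2}\}$ and shape $S$. For
$j\in N_k\setminus\{k\}$, the node $d_j\dn\alpha_k$ is the value of $w_j$
after step $k$. Hence $o_k(x)=o_k$ for every $k$.
\end{proof}

\begin{theorem}\label{thm.canon}
Assume {\rm(H)} and identify $\Qk$ with $D$. The partition of $[\Qk]^m$
into its $t_m^+$ types is canonical. That is, every copy of $\Qk$
realizes every type, and for every coloring $c$ with fewer than $\kappa$
colors there is a copy on which $c$ depends only on the type.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm.lower}. For the second, apply
Theorem~\ref{thm.upper} to $x\mapsto(\text{type of }x,\,c(x))$. On the
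resulting copy at most $t_m^+$ pairs occur, and all $t_m^+$ first
coordinates occur.
\end{proof}

\section{Counting the types}\label{sec.count}

We check that \eqref{eq.count} is the number described in \cite{DLM}.
A \emph{sparse $m$-type} there is the downward closure $\tau$ of an
$m$-element antichain whose meet closure consists of nodes $d_j$ of
length $j$, for $j\le2m-2$, such that $d_j(i)=1$ only if
$d_i\subseteq d_j$. It becomes a \emph{sparse vip $m$-type} when, for
each $k$, its nodes of length $k$ are ordered with $d_k$ first and the
others by nondecreasing length of their meet with $d_k$.

Each shape belongs to exactly one sparse type: we must have $d_j(i)=1$
exactly when the right child of $i$ is an ancestor of $j$. The map
$j\mapsto d_j\rest k$ is then a bijection from $N_k$ onto the nodes of
$\tau$ of length $k$, and it matches the two notions of vip order. So
$t_m^+$ is the number of sparse vip $m$-types.

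The factor $v_k(S)$ equals $\prod_i|B_i|!$, where the $B_i$ are the
blocks used in Section~\ref{sec.lower}. For example, $t_2^+=2$. Of the
sixteen $3$-shapes, four carry two types and the others carry one, so
$t_3^+=20$.

\section{A proof of the End Homogeneity Theorem}\label{sec.proof}

Assume (H) and fix $1\le n\le m$. We identify finite sets of ordinals
with increasing sequences. For a sequence $u$, we write $u|I$ for the
subsequence in the positions belonging to $I$.

\begin{lemma}\label{lem.canonical}
Let $h_i:[\lambda]^n\to\lambda$ for $i<\kappa$, and let $u\mapsto\varphi_u$
be a function on $[\lambda]^n$ with at most $2^\kappa$ values. There are
$Z\subseteq\lambda$ of order type $\kappa$, sets $I_i\subseteq n$, and
functions $f_i:[Z]^{|I_i|}\to\lambda$ such that
\begin{enumerate}
\item[(a)] $\varphi_u$ is the same for all $u\in[Z]^n$;
\item[(b)] $h_i(u)=f_i(u|I_i)$ for all $u\in[Z]^n$;
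\item[(c)] if $f_i(b)=f_j(b')$, then $b=b'$ and $f_i=f_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $v\in[\lambda]^{2m}$ by $\varphi_{v|n}$ together with the set of
all $(i,j,I,J)$ such that $I,J\in[2m]^n$ and $h_i(v|I)=h_j(v|J)$. There
are at most $2^\kappa$ colors. Take a homogeneous set of order type
$\kappa$. For the rest of this proof, name its elements by their
positions, so that it becomes $\kappa$. Then $\varphi_u$ is constant on
$[\kappa]^n$, and
\begin{itemize}
\item[$(*)$] for $u,u'\in[\kappa]^n$, the truth of $h_i(u)=h_j(u')$ is
unaffected by applying an increasing map $u\cup u'\to\kappa$.
\end{itemize}

Let $I_i$ be the set of positions $l$ such that changing only the $l$th
term of $u$, while keeping $u$ increasing, changes $h_i(u)$. By $(*)$
this depends neither on $u$ nor on the new term. If $u|I_i=u'|I_i$, then
$h_i(u)=h_i(u')$. To see this, raise the terms of either sequence, from
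last to first, to the termwise maximum of the two. Only positions outside
$I_i$ are changed.

Let $Z$ be the set of nonzero limit ordinals below $\kappa$. There are
infinitely many ordinals before, between and after the terms of any
finite subset of $Z$. So every $b\in[Z]^{|I_i|}$ equals $u|I_i$ for some
$u\in[\kappa]^n$ having no term of the form $z+1$ with $z\in Z$. Put
$f_i(b)=h_i(u)$. This gives (a) and (b).

Suppose $f_i(b)=f_j(b')$, and take such $u$ and $u'$ for $b$ and $b'$. If
$z\in b\setminus b'$, replace $z$ by $z+1$ wherever it occurs in $u$ or
$u'$. This changes $h_i(u)$ but not $h_j(u')$, contrary to $(*)$. By
symmetry, $b=b'$. For any $b''\in[Z]^{|b|}$, the increasing bijection
$b\to b''$ extends to an increasing map $u\cup u'\to\kappa$. So $(*)$
gives $f_i(b'')=f_j(b'')$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.end}]
For a set $E$, let $P(E)$ consist of the functions $E\to T$ which are
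nonempty at fewer than $\kappa$ arguments, ordered by coordinatewise
extension. Chains of length less than $\kappa$ have coordinatewise unions
in $P(E)$. The forcing $P(\lambda)$ adds Cohen subsets
$\eta_\gamma\in{}^\kappa2$ for $\gamma<\lambda$, and it has the
$\kappa^+$-chain condition. By (H) and homogeneity of the forcing, there
is a name $\dot U$ for a nonprincipal $\kappa$-complete ultrafilter on
$\kappa$. For finite $a\subseteq T$ and $u\in[\lambda]^n$, let
$\dot\nu(a,u)$ name the color such that
\begin{equation}\label{eq.limit}
g_a\bigl(\dot\eta_{u_0}\rest\xi,\ \dot\eta_{u_1}\rest(\xi+1),\dots,
\dot\eta_{u_{n-1}}\rest(\xi+1)\bigr)=\dot\nu(a,u)
\end{equation}
for $\dot U$-almost all $\xi$. The whole construction takes place in the
ground model.

\paragraph{Making the names uniform.}
For each $u$, choose distinct ordinals $h_i(u)<\lambda$, $i<\kappa$, with
$h_0(u)=u_0$, such that each $\dot\nu(a,u)$ is decided by a maximal
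antichain supported on these coordinates. For $r\in P(\kappa)$, put
$\varphi_u(a,r)=j$ if the condition with value $r(i)$ at each $h_i(u)$,
and empty elsewhere, forces $\dot\nu(a,u)=j$. For fixed $a$, this is
defined for a dense set of $r$, and its value persists when $r$ is
extended.

Since $|P(\kappa)|=\kappa$, there are at most $2^\kappa$ possibilities
for $\varphi_u$. Apply Lemma~\ref{lem.canonical}, let $\varphi$ be the
common value, and let $F=\{f_i:i<\kappa\}$. Since $h_0(u)=u_0$, we have
$I_0=\{0\}$ and $f_0=\id$. Since the $h_i(u)$ are distinct, the pairs
$(f_i,I_i)$ are distinct.

\paragraph{Arrays.}
An \emph{$\alpha$-array} is a member of $P(E_\alpha)$, where $E_\alpha$
is the set of pairs $(f,s)$ such that $f\in F$ and $s$ is a sequence from
$L_\alpha$ whose length is the arity of $f$. Repetitions in $s$ are
allowed. For $\beta\le\alpha$, the \emph{lift} of a $\beta$-array $p$ is
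the function $(f,s)\mapsto p(f,s\dn\beta)$. It is an $\alpha$-array
because $|L_\alpha|<\kappa$.

For an $\alpha$-array $p$ and an injective $s\in(L_\alpha)^n$, put
\[
p^s=\sq{p(f_i,s|I_i):i<\kappa}.
\]
The arguments $(f_i,s|I_i)$ are distinct. So $p^s\in P(\kappa)$, and any
extension of $p^s$ can be obtained by extending $p$.

\paragraph{The recursion.}
We choose $\alpha$-arrays $p_\alpha$ and nodes $e(q_\alpha)$ with the
following properties, in which $a$ ranges over the finite subsets of
$\{q_\gamma:\gamma<\alpha\}$.
\begin{enumerate}
\item[(i)] $p_\alpha$ extends the lift of $p_\beta$ for all
$\beta<\alpha$.
\item[(ii)] $\varphi(e[a],p_\alpha^s)$ is defined for all injective
$s\in(L_\alpha)^n$.
\item[(iii)] $e(q_\alpha)$ extends $p_\alpha(\id,q_\alpha)$ and is longer
than all previous values of $e$, and
$e(q_\alpha)\cat\sq\delta\subseteq p_{\alpha+1}(\id,q_\alpha\cat\sq\delta)$
for $\delta=0,1$.
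\item[(iv)] If $s$ is a front of length $n$ in $L_\alpha$ and
$y_l\supseteq p_{\alpha+1}(\id,s_l)$ for $0<l<n$, then
\[
g_{e[a]}(e(q_\alpha),y_1,\dots,y_{n-1})=\varphi(e[a],p_\alpha^s).
\]
\end{enumerate}
Any array can be extended to satisfy (ii), since this involves fewer than
$\kappa$ dense requirements. At $\alpha=0$ we so extend the empty array,
and at a limit we so extend the union of the lifts of the previous
arrays.

Given $p_\alpha$, we find $e(q_\alpha)$ and $p_{\alpha+1}$. Let
$\zeta:(L_\alpha,\prec_\alpha)\to Z$ be increasing. Define
$r\in P(\lambda)$ by
\[
r\bigl(f(\zeta(s))\bigr)=p_\alpha(f,s)
\quad\text{for $(f,s)\in E_\alpha$ with $s$ strictly $\prec_\alpha$-increasing,}
\]
leaving all other coordinates empty. By Lemma~\ref{lem.canonical}(c), no
coordinate is assigned twice. For a front $s$ of length $n$,
Lemma~\ref{lem.canonical}(b) gives $r(h_i(\zeta(s)))=p_\alpha^s(i)$ for
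all $i$. Hence
\[
r\Vdash\dot\nu(e[a],\zeta(s))=\varphi(e[a],p_\alpha^s).
\]

There are fewer than $\kappa$ such pairs $(a,s)$, and $\dot U$ is forced
to be $\kappa$-complete and nonprincipal. So there are an extension $r'$
of $r$ and a single $\xi<\kappa$ such that $r'$ forces \eqref{eq.limit}
at $\xi$ for all the pairs $(e[a],\zeta(s))$. We can take $\xi$ greater
than the lengths of $p_\alpha(\id,q_\alpha)$ and of the previous values
of $e$. Extending $r'$, we may assume that for each $t\in L_\alpha$ the
node $t^*=r'(\zeta(t))$ is longer than $\xi$. Note that
$t^*\supseteq p_\alpha(\id,t)$.

Put $e(q_\alpha)=q_\alpha^*\rest\xi$. Lift $p_\alpha$ to $L_{\alpha+1}$.
Extend its value at $(\id,t)$ to $t^*$ for
$t\in L_\alpha\setminus\{q_\alpha\}$, and its value at
$(\id,q_\alpha\cat\sq\delta)$ to $e(q_\alpha)\cat\sq\delta$. Then extend
further to satisfy (ii), and call the result $p_{\alpha+1}$. Properties
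(i) and (iii) are immediate. The condition $r'$ decides all the arguments
in the instances of \eqref{eq.limit} just considered, so the resulting
equations hold in the ground model. By locality they give (iv).

\paragraph{Verification.}
If $y=q_\gamma$ with $\gamma\ge\alpha+1$, then (i) and (iii) give
\begin{equation}\label{eq.above}
e(y)\supseteq p_\gamma(\id,y)\supseteq p_{\alpha+1}(\id,y\dn(\alpha+1)).
\end{equation}
If $y\supseteq q_\alpha\cat\sq\delta$, then
$y\dn(\alpha+1)=q_\alpha\cat\sq\delta$, and so
$e(y)\supseteq e(q_\alpha)\cat\sq\delta$. The lengths of the
$e(q_\alpha)$ increase strictly. Thus $e$ is an embedding.

Finally, let $\beta,\alpha,a,s$ be as in the theorem. By
\eqref{eq.above}, property (iv) applies with $y_l=e(s_l)$. By (i),
$p_\alpha^s$ extends $p_\beta^{s\dn\beta}$. By (ii),
$\varphi(e[a],p_\beta^{s\dn\beta})$ is already defined. Therefore
\[
g_{e[a]}(e(s))=\varphi(e[a],p_\alpha^s)
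=\varphi\bigl(e[a],p_\beta^{s\dn\beta}\bigr),
\]
which depends only on $\beta$, $a$ and $s\dn\beta$.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\section{Further remarks}\label{sec.remarks}

The lower bound in \cite{DLM} assumes measurability in a Cohen extension,
whereas Theorem~\ref{thm.lower} assumes only inaccessibility. No such
weakening is possible for the upper bound. As observed in \cite{DLM}, a
forcing of size $\aleph_1$ due to Hajnal and Komj\'ath \cite{HK} destroys
the positive relation already for pairs.

Lemma~\ref{lem.stable} shows where the uncountable case departs from
Devlin's theorem. Its proof makes $\omega$ successive choices and then
finds a big node above all of them, which cannot be done in
${}^{\omega>}2$. This is what makes the level orders persist, and it
accounts for the factors $v_k(S)$ in \eqref{eq.count}.

The arXiv version of \cite{DLM} also contains a companion theorem on
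$\kappa$-Rado graphs, which we have not treated.

\end{document}
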